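\documentclass[a4paper]{amsart}

\usepackage{amsfonts, amsmath, amsthm, amssymb}
\usepackage{enumitem}
\usepackage[bookmarksdepth=2]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\title[Comparison of filtrations and rigidity]{Comparison of filtrations and rigidity of tilting modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16D70 (Primary); 16G10, 16W70 (Secondary)}

\begin{abstract}
Hazi proved that an indecomposable tilting module for a quasi-hereditary algebra is rigid when it has no stretched subquotients, provided that the Rees algebra of the radical filtration is again quasi-hereditary. We give a short proof by induction on weights, which shows that the proviso is unnecessary. The same argument gives a necessary and sufficient condition for rigidity.
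\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $T$ be an indecomposable tilting module, in the sense of Ringel \cite{ringel}, for a finite-dimensional quasi-hereditary algebra $A$. One calls $T$ rigid when its radical series is also its socle series. The main theorem of Hazi's paper \cite[Theorem 4.7]{hazi} deduces rigidity from two hypotheses: the Rees algebra of $A$ is quasi-hereditary, and neither series ``stretches'' certain small subquotients of $T$. Our aim is to give an elementary proof which uses only the second hypothesis (Theorem \ref{thm:rigid}). After fixing notation in Section \ref{sec:filt}, we show in Section \ref{sec:rigid} that any two filtrations of $T$ which agree up to shift on each of these subquotients agree up to shift on $T$. Rigidity follows at once. Section \ref{sec:example} shows by example that both series have to be tested.

Rigid and non-rigid tilting modules for $SL_3$ appear in the work of Bowman, Doty, and Martin \cite{bdm}. Andersen and Kaneda proved rigidity for large families of tilting modules for quantum and algebraic groups \cite{andersen-kaneda}, and Coulembier's note \cite{coulembier} records which tilting modules in category $\mathcal{O}$ are rigid. Hazi's criterion concerns abstract quasi-hereditary algebras, and his is the only earlier proof of it that we know. He puts a model structure on complexes of filtered modules and uses a Quillen adjunction to identify filtered $\Ext$-groups with graded $\Ext$-groups over the Rees algebra. A vanishing argument then turns each of the two series into a graded tilting module, and uniqueness of graded tilting modules finishes the proof.

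We instead compare the two series inside $T$. We align them at the highest weight and take a maximal weight $\nu$ at which they differ. A vector witnessing the difference gives maps $P(\nu) \to T \to I(\nu)$ with non-zero composite. Since $T(\nu)$ is not a summand of $T$, the image of one of these maps involves a weight above $\nu$, and this produces a subquotient on which the two series do not agree up to shift. Two ingredients are borrowed. The subquotients, and the way we extract one from a map $P(\nu) \to T$, come from \cite[Definition 4.5 and proof of Theorem 4.6]{hazi}. The detection of summands in Lemma \ref{lem:zero} is well known; see Andersen, Stroppel, and Tubbenhauer \cite[Section 4]{ast}. We include its proof.

The only results we assume are the basic facts listed in Theorem \ref{thm:basic}. Our argument bypasses Hazi's intermediate results on modules over the Rees algebra, and we do not revisit those or his calculations for $SL_4$.

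\section{Filtered modules}
\label{sec:filt}

We fix a field $K$ and a finite-dimensional $K$-algebra $A$. All modules are finite-dimensional left $A$-modules.

\begin{defn}
A filtration $F$ of a module $M$ is a descending chain of submodules $F^iM$ ($i \in \ZZ$), equal to $M$ for $i \ll 0$ and to $0$ for $i \gg 0$. On a subquotient $E=M'/M''$ of $M$ it induces the filtration
\begin{equation*}
F^iE=\bigl((F^iM \cap M')+M''\bigr)/M''.
\end{equation*}
Two filtrations $F,G$ of $M$ \emph{agree up to shift on $E$} if there is an integer $r$ such that $F^iE=G^{i+r}E$ for all $i$.
\end{defn}

\begin{exam}
\label{exam:RS}
Let $M \neq 0$ have Loewy length $\ell$. Its radical and socle filtrations are
\begin{equation*}
R^iM=\rad^i M, \qquad S^iM=\soc^{\ell-i} M,
\end{equation*}
where $\rad^j M=M$ and $\soc^j M=0$ for $j \leq 0$. The module $M$ is rigid if $R=S$. In both filtrations the last term equal to $M$ has index $0$, so $M$ is rigid as soon as $R$ and $S$ agree up to shift on $M$. Note that for a subquotient $E$ of $M$, the induced filtrations $R^iE$ and $S^iE$ need not be shifts of the radical and socle filtrations of $E$ itself.
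\end{exam}

\begin{lem}
\label{lem:shift}
Let $F,G$ be filtrations of $M$, and let $e \in A$ be an idempotent with $eF^iM=eG^iM$ for all $i$. If $F$ and $G$ agree up to shift on a subquotient $E$ with $eE \neq 0$, then $F^iE=G^iE$ for all $i$.
\end{lem}

\begin{proof}
Write $E=M'/M''$. The space $eF^iE$ is the image in $E$ of $(eF^iM) \cap M'$, and likewise for $G$. Hence $eF^iE=eG^iE$ for all $i$. There is a largest $i$ for which this space is non-zero, so the shift must be zero.
\end{proof}

\section{Rigidity of tilting modules}
\label{sec:rigid}

\subsection{Quasi-hereditary algebras and their tilting modules}

Let a finite poset $\Lambda$ of weights label the simple modules $L(\lambda)$. Choose idempotents $e_\lambda$ such that $P(\lambda)=Ae_\lambda$ is the projective cover of $L(\lambda)$, and write $I(\lambda)$ for the injective hull. The standard module $\Delta(\lambda)=P(\lambda)/\Omega(\lambda)$ is the largest quotient of $P(\lambda)$ whose composition factors have weights $\leq \lambda$. The costandard module $\nabla(\lambda)$ is the largest submodule of $I(\lambda)$ with this property. A $\Delta$-filtration is a chain of submodules with standard factors, a $\nabla$-filtration is one with costandard factors, and a module having both is called tilting.

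From now on $A$ is quasi-hereditary in the usual sense \cite{cps}: for every $\lambda$ we have $\End_A \Delta(\lambda)=K$, and $\Omega(\lambda)$ has a $\Delta$-filtration with factors $\Delta(\mu)$, $\mu>\lambda$. In particular $\dim e_\lambda M=[M:L(\lambda)]$ for every module $M$. We need the following standard facts.

\begin{thm}[{\cite{cps}, \cite{ringel}; see also \cite[Appendix]{donkin}}]
\label{thm:basic}
\hfill
\begin{enumerate}[label={\upshape(\roman*)}]
\item $I(\lambda)/\nabla(\lambda)$ has a $\nabla$-filtration with factors $\nabla(\mu)$, $\mu>\lambda$.

\item $\Ext^1_A(X,Y)=0$ if $X$ has a $\Delta$-filtration and $Y$ has a $\nabla$-filtration.

\item Up to isomorphism, the indecomposable tilting modules are pairwise non-iso\-mor\-phic modules $T(\lambda)$, $\lambda \in \Lambda$. The factor $L(\lambda)$ occurs once in $T(\lambda)$, and all other composition factors have smaller weight. There is an injection $\iota\colon \Delta(\lambda) \to T(\lambda)$ whose cokernel has a $\Delta$-filtration, and a surjection $\pi\colon T(\lambda) \to \nabla(\lambda)$ whose kernel has a $\nabla$-filtration.
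\end{enumerate}
\end{thm}

Since $\Delta(\mu)$ has head $L(\mu)$ and $\nabla(\mu)$ has socle $L(\mu)$, it follows that
\begin{equation}
\label{eq:higher}
\begin{gathered}
\text{every simple quotient of $\Omega(\nu)$, and every simple submodule}\\
\text{of $I(\nu)/\nabla(\nu)$, is isomorphic to some $L(\mu)$ with $\mu>\nu$.}
\end{gathered}
\end{equation}

\begin{lem}
\label{lem:zero}
If $\nu \neq \lambda$, then every composite $\Delta(\nu) \xrightarrow{f} T(\lambda) \xrightarrow{g} \nabla(\nu)$ is zero.
\end{lem}

\begin{proof}
By Theorem \ref{thm:basic}(ii) and (iii), we can write $f=f'\iota$ and $g=\pi g'$ with $f'\colon T(\nu) \to T(\lambda)$ and $g'\colon T(\lambda) \to T(\nu)$. Suppose $gf \neq 0$. Since $e_\nu\Delta(\nu)$ generates $\Delta(\nu)$, the endomorphism $g'f'$ of $T(\nu)$ acts by a non-zero scalar on the line $e_\nu T(\nu)$. It is therefore not nilpotent, so it is invertible by Fitting's lemma. Thus $T(\nu)$ is a summand of $T(\lambda)$, a contradiction.
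\end{proof}

\subsection{Stretched subquotients}

The next definition is Hazi's \cite[Definition 4.5]{hazi}, with the weights recorded as a ``type''. In it, $P(\nu)$ carries its radical filtration and $I(\nu)$ its socle filtration.

\begin{defn}
\label{defn:stretched}
Let $E$ be a subquotient of a module with filtration $F$, and let $\mu>\nu$.
\begin{itemize}
\item $E$ is a \emph{$\Delta$-$L$ subquotient} of type $(\nu,\mu)$ if there is a non-split exact sequence $0 \to L(\mu) \to E \to W \to 0$ with $W$ a quotient of $\Delta(\nu)$. It is \emph{stretched} for $F$ unless, with the induced filtration, it is isomorphic to a shifted quotient of $P(\nu)$.

\item $E$ is an \emph{$L$-$\nabla$ subquotient} of type $(\nu,\mu)$ if there is a non-split exact sequence $0 \to U \to E \to L(\mu) \to 0$ with $U$ a submodule of $\nabla(\nu)$. It is \emph{stretched} for $F$ unless, with the induced filtration, it is isomorphic to a shifted submodule of $I(\nu)$.
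\end{itemize}
\end{defn}

In the first case $E$ has head $L(\nu)$, and in the second it has socle $L(\nu)$. Radical series pass to quotients and socle series pass to submodules. So a $\Delta$-$L$ subquotient is unstretched exactly when $F$ induces a shift of its own radical filtration, and an $L$-$\nabla$ subquotient is unstretched exactly when $F$ induces a shift of its own socle filtration.

\begin{thm}
\label{thm:compare}
Let $F$ and $G$ be filtrations of $T=T(\lambda)$. If they agree up to shift on every $\Delta$-$L$ subquotient and every $L$-$\nabla$ subquotient of $T$, then they agree up to shift on $T$.
\end{thm}

\begin{proof}
Say that $F$ and $G$ agree at a weight $\mu$ if $e_\mu F^jT=e_\mu G^jT$ for all $j$. As $e_\lambda T$ is a line, we may shift $G$ so that they agree at $\lambda$. Any submodule $X$ is generated by the spaces $e_\mu X$, so it suffices to show that they now agree at every weight.

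Suppose not, and let $\nu$ be maximal among the weights at which they disagree. Then $\nu \neq \lambda$. If $E$ is a $\Delta$-$L$ or $L$-$\nabla$ subquotient of type $(\nu,\mu)$, then $e_\mu E \neq 0$, and $F$ and $G$ agree at $\mu$ because $\mu>\nu$. Lemma \ref{lem:shift} gives
\begin{equation}
\label{eq:equal}
F^jE=G^jE \quad \text{for all $j$ and all such $E$.}
\end{equation}

After swapping $F$ and $G$ if necessary, we can choose $i$ and $v \in e_\nu F^iT$ with $v \notin G^iT$. Define $f\colon P(\nu) \to T$ by $f(a)=av$. The image of $Av$ in $T/G^iT$ is a non-zero quotient of $P(\nu)$, so it maps onto $\soc I(\nu)$. Extending this map by injectivity of $I(\nu)$, we obtain $g\colon T \to I(\nu)$ with
\begin{equation*}
g(G^iT)=0 \qquad \text{and} \qquad 0 \neq g(v) \in \soc I(\nu).
\end{equation*}
Since $gf \neq 0$, Lemma \ref{lem:zero} shows that $f(\Omega(\nu)) \neq 0$ or $g(T) \not\subseteq \nabla(\nu)$.

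First suppose that $N=f(\Omega(\nu))$ is non-zero. Choose a maximal submodule $N'$ of $N$ and put $E=Av/N'$. By \eqref{eq:higher} we have $N/N' \cong L(\mu)$ with $\mu>\nu$, and $Av/N$ is a quotient of $\Delta(\nu)$. The extension does not split, because $E$ has head $L(\nu)$. So $E$ is a $\Delta$-$L$ subquotient of type $(\nu,\mu)$. Now $F^iE=E$, since $Av \subseteq F^iT$. But $G^iE \neq E$, since $G^iT \cap Av$ and $N'$ both lie in the unique maximal submodule of $Av$. This contradicts \eqref{eq:equal}.

Next suppose that $g(T) \not\subseteq \nabla(\nu)$. Put $U=g(T) \cap \nabla(\nu)$, and choose a submodule $V$ with $U \subset V \subseteq g(T)$ and $V/U$ simple. As $V/U$ embeds in $I(\nu)/\nabla(\nu)$, by \eqref{eq:higher} we have $V/U \cong L(\mu)$ with $\mu>\nu$. The extension does not split, because $V$ has socle $L(\nu)$. So $E=g^{-1}(V)/\ker g \cong V$ is an $L$-$\nabla$ subquotient of type $(\nu,\mu)$. Now $G^iE=0$, since $G^iT \subseteq \ker g$. But $F^iE \neq 0$, since $v \in F^iT$ and $0 \neq g(v) \in \soc I(\nu) \subseteq V$. This again contradicts \eqref{eq:equal}.
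\end{proof}

We can now prove \cite[Theorem 4.7]{hazi}, with no assumption on the Rees algebra.

\begin{thm}
\label{thm:rigid}
Let $T$ be an indecomposable tilting module for a quasi-hereditary algebra. If no subquotient of $T$ is stretched for the radical filtration and none is stretched for the socle filtration, then $T$ is rigid.
\end{thm}

\begin{proof}
On a $\Delta$-$L$ subquotient $E$, both $R$ and $S$ induce shifts of the radical filtration of $E$. On an $L$-$\nabla$ subquotient $E$, both induce shifts of the socle filtration of $E$. By Theorem \ref{thm:compare} they agree up to shift on $T$, so $T$ is rigid by Example \ref{exam:RS}.
\end{proof}

The proof only needs $R$ and $S$ to match each other on these subquotients, and in this form the criterion has a full converse.

\begin{cor}
An indecomposable tilting module is rigid if and only if its radical and socle filtrations agree up to shift on each of its $\Delta$-$L$ and $L$-$\nabla$ subquotients.
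\end{cor}

\begin{proof}
If the module is rigid then the two filtrations are equal. The other direction is Theorem \ref{thm:compare} together with Example \ref{exam:RS}.
\end{proof}

\begin{rem}
In \cite[Definition 4.5]{hazi} the test for $E=M'/M''$ is printed with $M'$ in place of $E$. We take this to be a misprint, but Theorem \ref{thm:rigid} holds with that wording too: its hypothesis then makes $R$ and $S$ agree up to shift on $M'$, and hence on $E$. Also, the filtration on $I(\nu)$ is left implicit there. The socle filtration is the one dual to the radical filtration on $P(\nu)$, as the dual half of Hazi's argument requires; see also Section \ref{sec:example}.
\end{rem}

\subsection{Algebras with a duality}

Suppose $A$ is a BGG algebra, meaning that its module category has an exact contravariant $K$-linear functor $\delta$ with $\delta^2 \cong \mathrm{id}$ and $\delta L(\nu) \cong L(\nu)$ for all $\nu$. Then $\delta$ exchanges $\Delta(\nu)$ and $\nabla(\nu)$, so $\delta T(\lambda) \cong T(\lambda)$ by Theorem \ref{thm:basic}(iii). In this setting one filtration is enough.

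\begin{cor}
\label{cor:dual}
An indecomposable tilting module $T$ for a BGG algebra is rigid if none of its subquotients is stretched for the radical filtration.
\end{cor}

\begin{proof}
For a submodule $X$ of $T$, let $X^\perp$ be the submodule $\delta(T/X)$ of $\delta T \cong T$. This defines an inclusion-reversing bijection on submodules, with $(S^iT)^\perp=R^{\ell-i}T$ for $\ell$ the Loewy length of $T$. If $E=X/Y$ is a subquotient of one of the two kinds in Definition \ref{defn:stretched}, then $E'=Y^\perp/X^\perp \cong \delta E$ is of the other kind. By the modular law,
\begin{equation*}
\bigl((S^iT \cap X)+Y\bigr)^\perp=(R^{\ell-i}T \cap Y^\perp)+X^\perp,
\end{equation*}
so $R^{\ell-i}E'$ corresponds to $\delta(E/S^iE)$. As $\delta$ exchanges radical and socle series, $E$ is stretched for $S$ exactly when $E'$ is stretched for $R$. Hence Theorem \ref{thm:rigid} applies.
\end{proof}

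\section{A non-rigid tilting module}
\label{sec:example}

Let $A$ be the algebra whose modules are the representations of the quiver
\begin{equation*}
1 \longrightarrow 2 \longrightarrow 3 \longleftarrow 4,
\end{equation*}
with weights ordered by $1<2<3<4$. We denote a uniserial module by listing its composition factors from head to socle. The algebra is quasi-hereditary, with
\begin{align*}
\Delta(1)&=[1], & \Delta(2)&=[2], & \Delta(3)&=[3], & \Delta(4)&=[4,3], \\
\nabla(1)&=[1], & \nabla(2)&=[1,2], & \nabla(3)&=[1,2,3], & \nabla(4)&=[4].
\end{align*}
The tilting module $T=T(4)$ is $I(3)$, which has $K$ at every vertex and the identity on every arrow. Its radical and socle layers are respectively
\begin{equation*}
\begin{matrix} 1 \quad 4 \\ 2 \\ 3 \end{matrix}
\qquad \text{and} \qquad
\begin{matrix} 1 \\ 2 \quad 4 \\ 3 \end{matrix}
\end{equation*}
so $T$ is not rigid.

The $\Delta$-$L$ subquotients of $T$ are $[1,2]$ and $[2,3]$, and neither is stretched for either filtration. The $L$-$\nabla$ subquotients are the three submodules containing $[4,3]$. None of them is stretched for the socle filtration, because $T=I(3)$, but $[4,3]$ is stretched for the radical filtration. Thus Theorem \ref{thm:rigid} needs both filtrations when there is no duality, and it needs the $L$-$\nabla$ subquotients as well as the $\Delta$-$L$ ones.

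The example also explains the convention in Definition \ref{defn:stretched}. If $P(\nu)$ and $I(\nu)$ were always given the same kind of filtration as $T$, then no subquotient of $T=I(3)$ would be stretched for either filtration, and the criterion would be false.

\end{document}
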